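\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\der}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform differentiability of the Dirichlet to Neumann map]{Optimal uniform differentiability of the Dirichlet to Neumann map under movements of polygonal and convex inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the remainder in the first order expansion of the planar Dirichlet to Neumann map under a movement of size $\delta$ of a conductivity inclusion, with no a priori bounds on angles, sides or thickness. The optimal bound for triangles is $\delta^2\log(1/\delta)$. We also find the optimal exponents, as explicit functions of the contrast, for convex polygons, for arbitrary convex sets and for polygonal meshes. For meshes, differentiability is uniform exactly when the contrast is less than $3+2\sqrt2$.
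\end{abstract}

\maketitle

\section{Introduction}
This paper is about the accuracy of the shape derivative for the problem
\begin{equation}\label{prob}
\left\{\begin{array}{rcl}
\dive(\sigma\nabla u)&=&0\mbox{ in }\om\subset\RR^2,\\
u&=&f\mbox{ on }\der\om,
\end{array}\right.
\end{equation}
where $\sigma=1+(k-1)\chi_K$ and the shape of the inclusion $K$ is allowed to degenerate.

Beretta, Francini and Vessella \cite[Theorem 2.1]{BFV} proved that, if the vertices of a triangle $K$ are moved by at most $\delta$, then the Dirichlet to Neumann map changes by an explicit integral over $\der K$, up to a remainder $C\delta^{1+\alpha}$. Both $C$ and the small exponent $\alpha$ depend on lower bounds for the angles and the sides of $K$. We remove these assumptions and determine the size of the remainder. More precisely, with
\begin{equation}\label{theta}
\vartheta=\frac1\pi\arcsin\frac{|k-1|}{k+1}\in\Big(0,\frac12\Big),
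\end{equation}
the best bounds that hold uniformly over each class are the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
all triangles & $\delta^2\log(1/\delta)$\\
all convex polygons with at most $N$ vertices, $N\ge4$ & $\delta^{2-2\vartheta}$\\
all convex polygons, or all convex bodies & $\delta^{\min\{3/2,\,2-2\vartheta\}}$\\
all meshes with at most $N$ vertices, $N\geq7$, if $\vartheta<1/4$ & $\delta^{2-4\vartheta}$\\
\hline
\end{tabular}
\end{center}
In the last class the remainder is not uniformly $o(\delta)$ when $\vartheta\ge1/4$. We leave one gap: in the third line, for the two values $k=3\pm2\sqrt2$, at which $\vartheta=1/4$, our upper and lower bounds differ by a factor $\sqrt{\log(1/\delta)}$.

The formula of \cite{BFV} was derived again in \cite{BMPS} by means of the material derivative; see \cite{La} for this method in nonsmooth domains. The result closest to ours is due to Hanke \cite{H}. For a fixed polygon he obtained a remainder that is quadratic in the $W^{1,\infty}$ norm of the displacement, with a constant and a range of validity that depend on the polygon. In \cite{BFV2} the formula was extended to nondegenerate partitions in which at most three sides meet at each vertex, under a restriction on the angles. These arguments transport the problem to the unperturbed configuration by a map that is close to the identity in the Lipschitz norm. In general no such map exists once $\delta$ is comparable with a side or with the thickness of the inclusion. Remainders measured only by the Hausdorff distance were studied by Kozlov and Thim \cite{KT} for Dirichlet eigenvalues of $C^1$ and $C^{1,\alpha}$ domains. The leading effect of a thin inclusion of constant thickness was established in \cite{BFVo}.

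One reason to look for uniform estimates is that the derivative is the main ingredient of Lipschitz stability results (\cite{BF}, \cite{ABFV}, \cite{D}) and of reconstruction algorithms (\cite{BMPS}). In an algorithm, sides shrink, angles flatten and vertices are added, so a priori bounds on the geometry are hard to maintain.

Our main tools are three. The first is a sharp decay estimate for the energy, uniform over all convex inclusions, which we obtain by the method of Piccinini and Spagnolo \cite{PS}. The second is a version for interfaces of the classical identity between second derivatives and curvature (see \cite[Chapter 3]{G}). The third is a pair of correctors, one for the potential and one for the current, in the spirit of Prager and Synge \cite{PrS}. The errors that are not obviously quadratic turn out to be Jacobians, and can be integrated by parts.

The paper is organized as follows. Section \ref{s2} contains the assumptions and the statements, and Section \ref{s3} the uniform regularity estimates. The upper bounds are proved in Section \ref{s4} and their optimality in Section \ref{s5}. Section \ref{s6} gives an application to shape optimization.

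\section{Notation, assumptions and main results}\label{s2}
\begin{center}\textit{Main Assumptions}\end{center}
The domain $\om\subset\RR^2$ is Lipschitz and has diameter at most $L$. We fix $d_0>0$ such that $\om_{d_0}=\{x\in\om:\dist(x,\der\om)\ge d_0\}$ has interior points, and a number $k>0$, $k\ne1$. Functions are real valued, and the norm of $f\in H^{1/2}(\der\om)$ is the least $H^1(\om)$ norm of an extension. If $u$ and $v$ solve \eqref{prob} with data $f$ and $g$, the Dirichlet to Neumann map is given by
\[
\langle\Lambda_\sigma f,g\rangle=\int_\om\sigma\nabla u\cdot\nabla v .
\]
We write $p^\perp$ for the counterclockwise rotation of $p$ by $\pi/2$, and $p\wedge q=p^\perp\cdot q$. With a unit normal $n$ we always associate the tangent $\tau=n^\perp$.

\smallskip\noindent\textit{Convex inclusions.}
Let $K,K'\subset\om_{d_0}$ be convex bodies, that is, compact convex sets with interior points. Let $\sigma=\sigma_K:=1+(k-1)\chi_K$ and $\sigma'=\sigma_{K'}$. A \emph{movement} of $K$ to $K'$ is a map $V:\der K\to\RR^2$ such that $x\mapsto x+V(x)$ is an orientation preserving homeomorphism of $\der K$ onto $\der K'$. We set
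\begin{equation}\label{Lconv}
\langle\cL f,g\rangle=(k-1)\int_{\der K}\Big(\der_\tau u^e\,\der_\tau v^e+\frac1k\,\der_nu^e\,\der_nv^e\Big)\,V\cdot n\,ds.
\end{equation}
Here $n$ is the outer normal, and $\nabla u^e$ is the limit of $\nabla u$ from outside along the normal. This limit exists a.e.\ and is square integrable (Lemma \ref{trace}; compare \cite{EFV}).

\smallskip\noindent\textit{Meshes.}
A \emph{mesh} is a finite family of disjoint open simple polygons $D_l\subset\om_{d_0}$ such that two distinct sides meet at most at a common endpoint. Let $P_1,\dots,P_N$ be its vertices and $e_j$ its sides. The conductivity $\sigma$ is a constant $k_l>0$ in $D_l$ and is $1$ elsewhere, and we assume
\begin{equation}\label{contrast}
\max\sigma/\min\sigma\le\max\{k,1/k\}.
\end{equation}
A \emph{movement} is a continuous map $V:\bigcup e_j\to\RR^2$, affine on each side, such that the polygons $D_l'$ with vertices $P_i+V(P_i)$ again form a mesh and keep their orientation. The new conductivity $\sigma'$ is $k_l$ in $D'_l$ and $1$ elsewhere. We choose a normal $n_j$ to $e_j$, and denote by $[\,\cdot\,]_j$ the value behind $e_j$ minus the value on the side to which $n_j$ points. We set
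\begin{equation}\label{Lmesh}
\langle\cL f,g\rangle=\sum_j\int_{e_j}\Big([\sigma]_j\,\der_{\tau_j}u\,\der_{\tau_j}v-[\sigma^{-1}]_j(\sigma\der_{n_j}u)(\sigma\der_{n_j}v)\Big)V\cdot n_j\,ds.
\end{equation}
For a single polygon of conductivity $k$ this is \eqref{Lconv}, which is the formula of \cite{BFV}.

\smallskip
In both settings we put
\[
\delta=\max|V|>0,\qquad \cR=\Lambda_{\sigma'}-\Lambda_\sigma-\cL ,
\]
and we measure $\cR$ in the norm of operators from $H^{1/2}(\der\om)$ to $H^{-1/2}(\der\om)$.

\begin{teo}\label{main}
There are constants $C$, depending only on $L,d_0,k$, and $C_N$, depending also on $N$, such that in each of the following cases the integrals defining $\cL$ converge absolutely and the stated bound holds for every movement.
\begin{itemize}
\item[(a)] For a triangle with smallest height $w$, moved by its vertices,
\[\|\cR\|\le C\delta^2\log\Big(2+\frac1{w+\delta}\Big).\]
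\item[(b)] For a convex polygon with $N$ vertices, moved by its vertices,
\[\|\cR\|\le C_N\delta^{2-2\vartheta}.\]
\item[(c)] For arbitrary convex bodies, $\|\cR\|\le C\ep(\delta)$, where
\[
\ep(\delta)=\begin{cases}\delta^{3/2}&\mbox{if }\vartheta<1/4,\\
\delta^{3/2}\sqrt{\log(2+1/\delta)}&\mbox{if }\vartheta=1/4,\\
\delta^{2-2\vartheta}&\mbox{if }\vartheta>1/4.\end{cases}
\]
\item[(d)] For a mesh with $N$ vertices, if $\vartheta<1/4$, that is $\max\{k,1/k\}<3+2\sqrt2$,
\[\|\cR\|\le C_N\delta^{2-4\vartheta}.\]
\end{itemize}
\end{teo}

\begin{teo}\label{sharp}
For every $\om$, $d_0$ and $k$ there is $c>0$ such that, for every small $\delta$, each of the following bounds holds for some inclusion of conductivity $k$ and some movement of its vertices with $\max|V|\le\delta$:
\begin{itemize}
\item[(a)] $\|\cR\|\ge c\,\delta^2\log(1/\delta)$, for a triangle;
\item[(b)] $\|\cR\|\ge c\,\delta^{2-2\vartheta}$, for a movement between convex quadrilaterals;
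\item[(c)] $\|\cR\|\ge c\,\delta^{3/2}$, for a movement between convex polygons;
\item[(d)] $\|\cR\|\ge c\,\delta^{2-4\vartheta}$, for a nonconvex heptagon.
\end{itemize}
The same is true if, for each polygon, $\cL$ is replaced by any operator depending linearly on $V$.
\end{teo}

\begin{rem}
Under the assumptions of \cite{BFV} the height $w$ is bounded below, and Theorem \ref{main}(a) gives $\alpha=1$, in agreement with \cite{H}. In (c) the constant does not depend on the number of vertices, and $V$ is merely continuous. In (d) any number of sides may meet at a vertex.
\end{rem}

\section{Preliminary results}\label{s3}
From now on $C$, $c$ and the constants in $O(\cdot)$ depend only on $L,d_0,k$, and also on $N$ when we deal with meshes. Since $\cR$ is symmetric, by polarization it suffices to take $g=f$ of norm one. Thus $\|\nabla u\|_{L^2(\om)}\le C$. We write
\[
G(\sigma)=\langle\Lambda_\sigma f,f\rangle,\qquad G(K)=G(\sigma_K),\qquad \omega=1-\vartheta\in(1/2,1).
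\]
If $\sigma_i\to\sigma$ in measure, with uniform positive bounds, then the solutions converge in $H^1(\om)$ and $G(\sigma_i)\to G(\sigma)$, because $\|\nabla(u_i-u)\|_{L^2}\le C\|(\sigma_i-\sigma)\nabla u\|_{L^2}$.

For a positive weight $\sigma$ on the unit circle, let $\gamma(\sigma)>0$ be the square root of the first positive eigenvalue of $-(\sigma y')'=\gamma^2\sigma y$. The weighted Wirtinger inequality of \cite[Lemma 1]{PS} states that, under \eqref{contrast},
\begin{equation}\label{PS}
\gamma(\sigma)\ge\frac4\pi\arctan\sqrt{\min\{k,1/k\}}=1-2\vartheta,
\end{equation}
with equality if $\sigma$ takes the values $k,1,k,1$ on four consecutive quarters of the circle.

\begin{lm}\label{arc}
If $A$ is an arc, possibly empty or the whole circle, then $\gamma(\sigma_A)\ge\omega$, with equality if $|A|=\theta_*:=\pi-\pi/(2\omega)$. For arbitrary measurable sets, $|\gamma(\sigma_A)-\gamma(\sigma_{A'})|\le C|A\triangle A'|$.
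\end{lm}
\begin{proof}
For an arc of length $\theta$, a periodic solution exists if and only if the monodromy matrix has trace $2$, that is
\[
2\cos\gamma\theta\,\cos\gamma(2\pi-\theta)-(k+1/k)\sin\gamma\theta\,\sin\gamma(2\pi-\theta)=2.
\]
This is equivalent to the equation $|\sin\pi\gamma|=\sin(\pi\vartheta)\,|\sin\gamma(\pi-\theta)|$ of \cite{BFI}. There is no root in $(0,1/2]$, where $|\sin\gamma(\pi-\theta)|\le\sin\pi\gamma$, and none in $(1/2,\omega)$, where $\sin\pi\gamma>\sin\pi\vartheta$. For $\theta=\theta_*$ the number $\omega$ is a root.

For any $A$ we have $c\le\gamma(\sigma_A)\le C$, so by the equation a normalized first eigenfunction satisfies $|y|+|y'|\le C$. Its Rayleigh quotient $\int\sigma y'^2/\min_{t\in\RR}\int\sigma(y-t)^2$ therefore changes by $O(|A\triangle A'|)$ when $\sigma_A$ is replaced by $\sigma_{A'}$. Exchanging $A$ and $A'$ gives the last claim.
\end{proof}

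\begin{prop}\label{morrey}
Let $x_0\in\om_{d_0}$ and $E(s)=\int_{B(x_0,s)\cap\om}\sigma|\nabla u|^2$. Then
\[
E(s)\le C(s/s')^{2\gamma}E(s')\quad\mbox{for }0<s\le s'\le d_0
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma$ satisfies \eqref{contrast}, and $\gamma=1-2\vartheta$;
\item[(ii)] $\sigma=\sigma_K$ for a convex body $K\ni x_0$, and $\gamma=\omega$;
\item[(iii)] $\sigma=\sigma_K$ for a triangle $K\ni x_0$ with smallest height $w\le s$, and $\gamma=1$.
\end{itemize}
\end{prop}
\begin{proof}
Take $x_0=0$. Let $\gamma_s=\gamma(\sigma(s\,\cdot))$, and let $\bar u$ be the mean of $u$ on $\der B(0,s)$ with weight $\sigma$. As in \cite{PS}, for a.e.\ $s$,
\[
E(s)=\int_{\der B(0,s)}\sigma(u-\bar u)\der_nu\le\frac s{\gamma_s}\Big(\int_{\der B(0,s)}\sigma|\der_\tau u|^2\int_{\der B(0,s)}\sigma|\der_nu|^2\Big)^{1/2}\le\frac{sE'(s)}{2\gamma_s}.
\]
It thus suffices to bound $\int(\gamma-\gamma_s)_+\,ds/s$ over the relevant range. Case (i) follows from \eqref{PS}.

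For the other cases let $A(s)=\{\theta:se^{i\theta}\in K\}$. In (iii), $K$ lies in a strip of width $w$. Hence $|A(s)|\le Cw/s$ and $\gamma_s\ge1-Cw/s$, which is enough.

In (ii), let $\rho(\theta)$, $|\theta|\le\pi$, be the radial function of $K$, and rotate so that its maximum is at $\theta=0$. Let $A_0(s)$ be the component of $A(s)$ containing $0$, or the empty set if $A(s)$ is empty. The triangle with vertices $0$, $\rho(\theta)$, $\rho(\theta)e^{i\theta}$ lies in $K$, so $\rho\ge\rho(\theta)\cos(\theta/2)$ between $0$ and $\theta$. Therefore $\theta\in A(s)\setminus A_0(s)$ forces $\rho(\theta)\cos(\theta/2)<s\le\rho(\theta)$, and
\[
\int_0^\infty|A(s)\setminus A_0(s)|\frac{ds}s\le\int_{-\pi}^\pi\log\frac1{\cos(\theta/2)}\,d\theta=2\pi\log2 .
\]
Since $\gamma_s\ge\omega-C|A(s)\setminus A_0(s)|$ by Lemma \ref{arc}, the proof is complete.
\end{proof}

Second derivatives are always taken off the interfaces. Recall that $u$ is smooth up to a smooth interface from either side.

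\begin{lm}\label{reilly}
Let $\varphi$ be Lipschitz with compact support in $\om$. Suppose that, near this support, $\sigma$ is locally constant off a finite union $\Gamma$ of disjoint smooth curves, with curvature $\kappa$. Then, denoting by $\nabla u^\pm$ the two traces,
\[
\int_\om\varphi^2|\nabla^2u|^2\le C\int_\om|\nabla\varphi|^2|\nabla u|^2+C\int_\Gamma\varphi^2|\kappa|\big(|\nabla u^+|^2+|\nabla u^-|^2\big)ds .
\]
\end{lm}
\begin{proof}
Consider the form $\alpha=\sigma(\der_1u\,d\der_2u-\der_2u\,d\der_1u)$. Off $\Gamma$ the function $u$ is harmonic, so $d\alpha=2\sigma\det\nabla^2u\,dx=-\sigma|\nabla^2u|^2dx$. The functions $a=\sigma\der_nu$ and $b=\der_\tau u$ agree on the two sides of $\Gamma$, and along $\Gamma$ we have $\alpha=a\,db-b\,da+\sigma|\nabla u|^2\kappa\,ds$. Apply Stokes' theorem to $\varphi^2\alpha$ in each phase and add. The terms $a\,db-b\,da$ cancel, and $2\varphi\,d\varphi\wedge\alpha$ is handled by Young's inequality.
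\end{proof}

\begin{lm}\label{test}
Let $\tilde\sigma$ be a symmetric matrix field with $c\,\Id\le\tilde\sigma\le C\,\Id$, and let $\tilde u$ be the corresponding solution. For $\psi_1,\psi_2\in H^1_0(\om)$ set
\begin{align*}
F&=(\tilde\sigma-\sigma)\nabla u+\tilde\sigma\nabla\psi_1-\nabla^\perp\psi_2,\\
H&=(\tilde\sigma-\sigma)\nabla u\cdot(\nabla u+2\nabla\psi_1)+\tilde\sigma\nabla\psi_1\cdot\nabla\psi_1 .
\end{align*}
Then
\[
\|\nabla(\tilde u-u-\psi_1)\|_{L^2}\le C\|F\|_{L^2},\qquad G(\tilde\sigma)-G(\sigma)=\int_\om H+O(\|F\|_{L^2}^2).
\]
Moreover, suppose that at some point $\tilde\sigma$ is scalar and, in some frame $(n,\tau)$,
\[
\nabla u=\sigma^{-1}an+b\tau,\quad\nabla\psi_1=(\tilde\sigma^{-1}-\sigma^{-1})an+q_1,\quad\nabla^\perp\psi_2=(\tilde\sigma-\sigma)b\tau+q_2 .
\]
Then at that point $F=\tilde\sigma q_1-q_2$ and
\begin{equation}\label{alg}
H=(\tilde\sigma-\sigma)b^2-(\tilde\sigma^{-1}-\sigma^{-1})a^2+2(\tilde\sigma-\sigma)b\,q_1\cdot\tau+\tilde\sigma|q_1|^2 .
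\end{equation}
\end{lm}
\begin{proof}
Let $z=u+\psi_1-\tilde u\in H^1_0(\om)$. The fields $\sigma\nabla u$, $\tilde\sigma\nabla\tilde u$ and $\nabla^\perp\psi_2$ are divergence free, so $\int\tilde\sigma\nabla z\cdot\nabla z=\int F\cdot\nabla z$. The $\tilde\sigma$-energy of $u+\psi_1$ equals both $G(\tilde\sigma)+\int\tilde\sigma\nabla z\cdot\nabla z$ and $G(\sigma)+\int H$. This proves the first two claims. The pointwise identities follow by substitution.
\end{proof}

In the rest of this section $K\subset\om_{d_0}$ is a convex body and $\sigma=\sigma_K$. Let $d_K=\dist(\cdot,K)$ and $K_s=\{d_K\le s\}$. In $\om\setminus K$ we define the locally Lipschitz functions
\[
n=\nabla d_K,\quad a=\nabla u\cdot n,\quad b=\nabla u\cdot\tau,\quad W=(a,b),\quad Q=(k-1)(b^2+a^2/k).
\]

\begin{lm}\label{layer}
Let $\tilde K\supset K$ be a convex body in $\om$, with solution $\tilde u$, and let $S=\tilde K\setminus K$. Let $\zeta$ be Lipschitz with compact support in $\om$, with $\zeta=d_K$ on $\tilde K$, and suppose that
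\[
\cE:=\int_{\om\setminus K}\zeta^2|\nabla W|^2+\int_{\om\setminus\tilde K}|\nabla\zeta|^2|W|^2<\infty .
\]
Then $\int_{\om\setminus\tilde K}|\nabla(\tilde u-u)|^2\le C\cE$ and
\[
G(\tilde K)-G(K)=\int_SQ-\frac{2(k-1)^2}k\int_Sd_K\,b\,\der_\tau a+O(\cE).
\]
\end{lm}
\begin{proof}
Use Lemma \ref{test} with $\psi_1=(1/k-1)\zeta a$ and $\psi_2=(k-1)\zeta b$, extended by zero to $K$. These functions belong to $H_0^1(\om)$, since $\nabla\psi_i$ and $\psi_i/d_K$ are square integrable in $\om\setminus K$. In $S$ we have $q_1=(1/k-1)d_K\nabla a$ and $q_2=(k-1)d_K\nabla^\perp b$. Outside $\tilde K$ we have $\tilde\sigma=\sigma$ and $\int_{\om\setminus\tilde K}|\nabla\psi_i|^2\le C\cE$.
\end{proof}

\begin{prop}\label{reg}
For $0<s<d_0/2$,
\begin{equation}\label{regest}
|W|\le Cd_K^{\omega-1}\ \mbox{ in }K_{d_0/2}\setminus K,\qquad\int_{K_{d_0/2}\setminus K_s}|\nabla W|^2\le Cs^{2\omega-2}.
\end{equation}
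\end{prop}
\begin{proof}
The first bound follows from the mean value property and Proposition \ref{morrey}(ii), applied at the nearest point of $K$. For the second we may assume $s\le d_0/8$. We have $|\nabla W|\le C|\nabla^2u|+C|\nabla n||\nabla u|$. On $\der K_t$, $|\nabla n|$ is the curvature, which is at most $1/t$ and has integral $2\pi$. Hence
\begin{equation}\label{curv}
\int_{K_{d_0/2}\setminus K_s}|\nabla n|^2d_K^{2\omega-2}\le Cs^{2\omega-2},
\end{equation}
and it remains to prove the second bound with $\nabla^2u$ in place of $\nabla W$. In this form it is stable under approximation of $K$ from inside, so we may assume that $\der K$ is smooth.

Let $u_s$ be the solution for the inclusion $K_s$. At every point, $\der K_s$ is touched from both sides by discs of radius $s$. After rescaling by $s$, the local Lipschitz estimate for transmission problems with a $C^{1,1}$ interface (see \cite{LV}) gives
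\[
|\nabla u_s(x)|\le Cs^{-1}\|\nabla u_s\|_{L^2(B(x,s))}\le Cs^{\omega-1}\quad\mbox{in }K_{2s},
\]
where we used Proposition \ref{morrey}(ii) for $K_s$. In $K_{d_0/2}\setminus K_{2s}$ we have $|\nabla u_s|\le Cd_K^{\omega-1}$ as before. Since the total curvature is $2\pi$, Lemma \ref{reilly} yields
\begin{equation}\label{round}
\int_{K_{d_0/2}}|\nabla^2u_s|^2\le Cs^{2\omega-2}.
\end{equation}
Apply Lemma \ref{layer} to $K_s\subset K_{2s}$ with $\zeta=\varphi\min\{d_{K_s},s\}$, where the cutoff $\varphi$ is $1$ on $K_{d_0/4}$ and $0$ off $K_{d_0/2}$. By \eqref{curv} and \eqref{round}, $\cE\le Cs^{2\omega}$, so $\|\nabla(u_{2s}-u_s)\|_{L^2(\om\setminus K_{2s})}\le Cs^\omega$. Summing over the scales $s/2,s/4,\dots$ we get
\[
\|\nabla(u_s-u)\|_{L^2(\om\setminus K_s)}\le Cs^\omega.
\]
As $u_s-u$ is harmonic off $K_s$, its Hessian is $O(s^{\omega-1})$ in $L^2(K_{d_0/2}\setminus K_{2s})$. Together with \eqref{round}, this proves the claim.
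\end{proof}

Fix $0<\delta\le d_0/40$. Let $X(\xi,\delta)$, $\xi\in\TT=\RR/|\der K_\delta|\mathbb Z$, be the counterclockwise arclength parametrization of the $C^{1,1}$ curve $\der K_\delta$, with normal $n(\xi)$ and curvature $\kappa(\xi)\in[0,1/\delta]$. Then
\[
X(\xi,t)=X(\xi,\delta)+(t-\delta)n(\xi),\qquad t>0,
\]
are locally bi-Lipschitz orthogonal coordinates in $\RR^2\setminus K$, with $t=d_K$. Their Jacobian $m=1+(t-\delta)\kappa$ is nondecreasing in $t$, and $m\ge\min\{1,t/\delta\}$. For every $t\ge0$, arclength on $\der K_t$ is $m(\xi,t)\,d\xi$.

\begin{lm}\label{trace}
The limit $W(\xi,0)$ exists a.e.\ on $\der K$, and for $0\le t\le t'\le d_0/2$,
\begin{equation}\label{tr1}
\int_\TT|W(\xi,t')-W(\xi,t)|^2m(\xi,t)\,d\xi\le C(t')^{2\omega-1}.
\end{equation}
For every positive measure $d\nu\le m(\xi,t)\,d\xi$,
\begin{equation}\label{tr2}
\int_\TT|W(\xi,t)|^2d\nu\le C\nu(\TT)^{2\omega-1}.
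\end{equation}
\end{lm}
\begin{proof}
If $t\le t_1<t_2\le\min\{2t_1,d_0/2\}$, then by \eqref{regest} and the monotonicity of $m$ the function $\int_{t_1}^{t_2}|\der_tW|$ has norm at most $Ct_1^{\omega-1/2}$ in $L^2(m(\xi,t)d\xi)$. Since $\omega>1/2$, dyadic summation gives the limit and \eqref{tr1}. For \eqref{tr2}, combine \eqref{tr1} with $|W(\xi,t')|\le C(t')^{\omega-1}$ for $t'=\max\{t,c\,\nu(\TT)\}$.
\end{proof}

\section{Proof of the main result}\label{s4}
We treat straight sides first and convex bodies afterwards. In all cases the proof gives $\|\cL\|\le C\delta$, by \eqref{edge} or \eqref{tr2}. Since $\delta\le L$, we may therefore assume that $\delta$ is smaller than a fixed constant.

Consider a mesh, and let $d_P$ be the distance to the set of its vertices. For $0<\varrho\le L$ put
\[
r=\varrho+d_P,\qquad I(\varrho)=\int_\om\frac{|\nabla u|^2}{r^2},\qquad Q_j=[\sigma]_j(\der_{\tau_j}u)^2-[\sigma^{-1}]_j(\sigma\der_{n_j}u)^2\ \mbox{ on }e_j .
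\]

Sides that come close to each other away from the vertices are almost parallel: if $z\in e_i$ and $z'\in e_j$, then $|\tau_i\wedge\tau_j|\le2|z-z'|/d_P(z)$. Indeed, otherwise the two lines would cross at a distance less than $d_P(z)/2<d_P(z')$ from both $z$ and $z'$, hence at an interior point of both sides. In the metric $|dz|/d_P$, the distance from $z$ to $z'$ is at least $\log(1+|z-z'|/d_P(z))$. So the matrix field equal to $\tau_j\otimes\tau_j$ on $e_j$ is Lipschitz for this metric, with an absolute constant. By McShane extension and truncation of its entries we obtain a field $\Pi$ with
\[
\Pi=\tau_j\otimes\tau_j\mbox{ on }e_j,\qquad|\Pi|+d_P|\nabla\Pi|\le C .
\]

Take a cutoff $0\le\varphi\le1$ with compact support in $\om\cap\{d_P>0\}$, equal to $1$ on $\om_{d_0/2}\cap\{d_P\ge\varrho/2\}$, and with $|\nabla\varphi|\le C/r$. By the transmission conditions, the field
\[
Z=\varphi\,\big(\Pi+\sigma(\Id-\Pi)\big)\nabla u
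\]
is continuous across all sides. Hence $Z\in H^1_0(\om)$, and Lemma \ref{reilly} with $\kappa=0$ gives
\begin{equation}\label{Z}
\int_\om\Big(\varphi^2|\nabla^2u|^2+|\nabla Z|^2+\frac{|Z|^2}{r^2}\Big)\le CI(\varrho).
\end{equation}
Consequently, for every straight line $\ell$,
\begin{equation}\label{line}
\int_\ell\frac{|Z|^2}r\,ds\le\int_{\RR^2}\Big|\nabla\frac{|Z|^2}r\Big|\le CI(\varrho).
\end{equation}
This gives the first of the following bounds, and integration in $\varrho$ gives the second:
\begin{equation}\label{edge}
\int_{e_j\cap\{d_P\ge\varrho\}}\frac{|Q_j|}r\le CI(\varrho),\qquad\int_{e_j\cap\{d_P\le s\}}|Q_j|\le C\int_0^sI(\varrho)\,d\varrho\quad(s\le L).
\end{equation}

With each side we use Cartesian coordinates $(x,y)$ in the directions $(\tau_j,n_j)$, with $e_j\subset\{y=0\}$. Given a function $h_j(x)$ on $e_j$, extended by zero, we set
\[
\chi_j=\chi_{\{y<h_j(x)\}}-\chi_{\{y<0\}},\qquad S_j=\{\chi_j\ne0\},\qquad S=\bigcup_jS_j .
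\]
The strips $S_j$ may overlap each other and may contain parts of other sides.

\begin{lm}\label{strips}
There is $c_0>0$ with the following property. Let $\varrho\le d_0/8$ and $\delta\le c_0\varrho$. Let $h_j$ be Lipschitz functions on $e_j$, vanishing where $d_P\le\varrho$, with $|h_j|+r|h_j'|\le\delta$. Let $\tilde\sigma=\hat\sigma A$, where $\hat\sigma$ is scalar with values in $[\min\sigma,\max\sigma]$, $A$ is symmetric, $|A-\Id|\le1/2$, and for both signs
\begin{equation}\label{hyp}
|A-\Id|+\Big|\hat\sigma^{\pm1}-\sigma^{\pm1}-\sum_j[\sigma^{\pm1}]_j\chi_j\Big|\le\frac{C_0\delta}r .
\end{equation}
Then, with a constant depending also on $C_0$,
\[
G(\tilde\sigma)-G(\sigma)=\sum_j\int_{e_j}h_jQ_j\,ds+\int_{\om\setminus S}(\tilde\sigma-\sigma)\nabla u\cdot\nabla u+O(\delta^2I(\varrho)).
\]
\end{lm}
\begin{proof}
\emph{Step 1: the strips.} Set $a_j=Z\cdot n_j$ and $b_j=Z\cdot\tau_j$. In $S_j$ we have $\varphi=1$ and $\Pi=\tau_j\otimes\tau_j+O(\delta/r)$. Therefore
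\begin{equation}\label{frame}
\begin{aligned}
\nabla u&=\sigma^{-1}a_jn_j+b_j\tau_j+O(\delta|\nabla u|/r)&&\mbox{in }S_j,\\
\tau_i\wedge\tau_j&=O(\delta/r)&&\mbox{in }S_j\cap(S_i\cup e_i).
\end{aligned}
\end{equation}
For $c_0$ small it follows that $|\nabla u|\le C|Z|$ in $S$. Put
\[
\Xi=\delta\big(|\nabla Z|+\varphi|\nabla^2u|+|\nabla u|/r\big),
\]
and call a function \emph{negligible} if it is $O(\Xi^2+\chi_S\,\delta|\nabla u|^2/r)$. By \eqref{Z}, and by \eqref{line} on the lines $y=\mathrm{const}\in[-\delta,\delta]$, a negligible function has integral $O(\delta^2I(\varrho))$.

\emph{Step 2: Jacobians.} Let $p$ be bounded and vanish off $S_j$. We say that $p$ has \emph{size} $\lambda$ if $\Theta_0(x,y)=\int_{-\infty}^yp(x,y')\,dy'$ is Lipschitz and $|\Theta_0|+r(x,0)|\der_x\Theta_0|\le C\lambda$. Multiply $\Theta_0$ by a fixed cutoff in the variable $y/r(x,0)$, equal to $1$ on $[-1/4,1/4]$ and supported in $[-1/2,1/2]$. This gives a Lipschitz function $\Theta$ with
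\[
|\Theta|+r|\nabla\Theta-p\,n_j|\le C\lambda .
\]
If $g_1,g_2$ are any two of the functions $a_i,b_i$, then $\int\nabla(\Theta g_1)\wedge\nabla g_2=0$. Expanding and using \eqref{Z}, we get
\begin{equation}\label{jac}
\Big|\int p\,g_1\,\der_xg_2\Big|\le C\lambda\int\Big(\frac{|g_1|}r+|\nabla g_1|\Big)|\nabla g_2|\le C\lambda I(\varrho).
\end{equation}

The function $\chi_j$ has size $\delta$, and we call $\zeta_j$ the corresponding $\Theta$. The function $\chi_j\zeta_i$ has size $\delta^2$, because $\der_x\zeta_i=O(\delta/r)$ in $S_j$ by \eqref{frame}. The functions $\chi_j(h_j-y)\sigma^{\pm1}$ also have size $\delta^2$, because in $S_j$ the conductivity jumps only across a bounded number of sides, whose slopes are $O(\delta/r)$.

\emph{Step 3: correctors.} We apply Lemma \ref{test} with
\[
\psi_1=\sum_i[\sigma^{-1}]_i\,\zeta_ia_i,\qquad\psi_2=\sum_i[\sigma]_i\,\zeta_ib_i .
\]
Off $S$ we have $F=O(\Xi)$ and $H=(\tilde\sigma-\sigma)\nabla u\cdot\nabla u+O(\Xi^2)$. In $S$, replacing $\tilde\sigma$ by $\hat\sigma$ changes $F$ by $O(\Xi)$ and $H$ by a negligible function. At a point of $S_j$ we use the frame $(n_j,\tau_j)$. By \eqref{hyp} and \eqref{frame}, the vectors $q_1,q_2$ of Lemma \ref{test} for $\hat\sigma$ satisfy
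\[
q_1=\sum_i[\sigma^{-1}]_i\,\zeta_i\nabla a_i+O(\delta|\nabla u|/r),\qquad|q_1|+|q_2|=O(\Xi).
\]
Thus $\|F\|^2_{L^2}\le C\delta^2I(\varrho)$. By \eqref{alg}, \eqref{hyp} and \eqref{frame}, in $S$ the function $H$ equals, up to negligible terms,
\[
\sum_j\chi_j\big([\sigma]_jb_j^2-[\sigma^{-1}]_ja_j^2\big)+2\sum_{i,j}[\sigma]_j[\sigma^{-1}]_i\,\chi_j\zeta_i\,b_j\,\der_{\tau_j}a_i .
\]
The second sum has integral $O(\delta^2I(\varrho))$ by \eqref{jac}. For the first sum, with $g_1=a_j$ or $g_1=b_j$,
\[
\int\chi_jg_1^2=\int_{e_j}h_jg_1^2\,ds+2\int\chi_j(h_j-y)g_1\der_yg_1 .
\]
Since $u$ is harmonic off the sides, differentiating the definition of $Z$ gives, a.e.\ in $S_j$,
\[
|\der_yb_j-\sigma^{-1}\der_xa_j|+|\der_ya_j+\sigma\der_xb_j|\le C(\delta|\nabla^2u|+|\nabla u|)/r .
\]
The right side, multiplied by $\chi_j(h_j-y)g_1$, is negligible. So \eqref{jac} with $p=\chi_j(h_j-y)\sigma^{\pm1}$ shows that the last integral is $O(\delta^2I(\varrho))$. This proves the lemma.
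\end{proof}

The next estimate holds for every contrast.

\begin{prop}\label{mesh}
For every movement of a mesh with $\delta\le c$,
\[
|\langle\cR f,f\rangle|\le C\delta\int_0^\delta I(\varrho)\,d\varrho=C\delta^2\int_\om\frac{|\nabla u|^2}{d_P(d_P+\delta)},
\]
provided that the right side is finite.
\end{prop}
\begin{proof}
Take $\varrho=12\delta/c_0$, where we may assume $c_0\le1$. If $|e_j|\le2\varrho$, set $h_j=0$. Otherwise $r\le|e_j|$ on $e_j$, and the moved side lies on the graph of an affine function $l_j$ with $l_j(x+V\cdot\tau_j)=V\cdot n_j$. Hence $|l_j'|\le4\delta/r$ and $|l_j-V\cdot n_j|\le4\delta^2/r$ on $e_j$. We set $h_j=l_j\min\{1,(d_P/\varrho-1)_+\}$, so that $|h_j|+r|h_j'|\le12\delta$.

Orientation is preserved, so $\chi_{D_l'}-\chi_{D_l}$ is the sum of the winding numbers of the closed paths
\[
P\to P+V(P)\to P^*+V(P^*)\to P^*\to P,
\]
where $PP^*$ runs over the counterclockwise oriented sides of $D_l$. Each path stays within distance $\delta$ of its side $e_j$. Counting crossings on lines normal to $e_j$, we see that in $\{d_P\ge3\varrho\}$ its winding number is $\chi_j$ if $n_j$ points out of $D_l$, and $-\chi_j$ otherwise. Therefore
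\[
(\sigma')^{\pm1}-\sigma^{\pm1}=\sum_l(k_l^{\pm1}-1)(\chi_{D_l'}-\chi_{D_l})=\sum_j[\sigma^{\pm1}]_j\chi_j\quad\mbox{a.e.\ in }\{d_P\ge3\varrho\}.
\]
Elsewhere $\delta/r\ge c$. Thus Lemma \ref{strips} applies with $12\delta$ in place of $\delta$, $\hat\sigma=\sigma'$ and $A=\Id$. The integral over $\om\setminus S$ is bounded by $C\int_{\{d_P<3\varrho\}}|\nabla u|^2\le C\delta^2I(\varrho)$. By \eqref{edge},
\[
\int_{e_j}|h_j-V\cdot n_j||Q_j|\le C\delta^2I(\varrho)+C\delta\int_0^{2\varrho}I(s)\,ds .
\]
Since $I$ is decreasing, the claim follows.
\end{proof}

\subsection*{Proof of Theorem \ref{main}(b) and (d)}
If $E_i(s)$ is the energy in $B(P_i,s)\cap\om$, then
\begin{equation}\label{IE}
I(\varrho)\le C\sum_i\int_0^\infty\frac{E_i(s)}{(\varrho+s)^3}\,ds .
\end{equation}
By Proposition \ref{morrey}, $E_i(s)\le Cs^{2\gamma}$ with $\gamma=1-\vartheta$ in (b) and $\gamma=1-2\vartheta$ in (d). In both cases $1/2<\gamma<1$. So $I(\varrho)\le C\varrho^{2\gamma-2}$ is integrable at $0$, and Proposition \ref{mesh} gives the bound $C\delta^{2\gamma}$.\qed

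\subsection*{Proof of Theorem \ref{main}(a)}
By Proposition \ref{morrey}(iii), $E_i(s)\le C\min\{1,(s+w)^2\}$. Let $c_1$ be a small constant, fixed in the second case below.

Suppose first that $\delta\ge c_1w$. Then Proposition \ref{morrey}(ii) gives $E_i(s)\le C\delta^2(s/\delta)^{2\omega}$ for $s\le\delta$. By \eqref{IE},
\[
I(\varrho)\le C(\varrho/\delta)^{2\omega-2}+C\log(2+1/\delta),
\]
and Proposition \ref{mesh} gives the result.

Suppose now that $\delta<c_1w$. Take $\varrho=wd_0/(8L)$, so that $I(\varrho)\le C\log(2+1/w)$. We remove the movement near the vertices by a change of variables. The affine extension of $V$ has gradient at most $3\delta/w$. Let $U$ be its product with a cutoff equal to $1$ for $d_P\le2\varrho$ and to $0$ for $d_P\ge3\varrho$. Then $|U|+r|DU|\le C\delta$. For $c_1$ small, $\Psi(z)=z+U(z)$ is a bi-Lipschitz map of $\om$ onto itself, equal to the identity near $\der\om$. Hence $G(\sigma')=G(\hat\sigma A)$, where $\hat\sigma=\sigma'\circ\Psi$ and
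\begin{gather*}
A=\det D\Psi\,(D\Psi)^{-1}(D\Psi)^{-T}=\Id+A_1+O(\delta^2/r^2),\\
A_1=(\dive U)\Id-DU-DU^T .
\end{gather*}

The boundary of $\Psi^{-1}(K')$ is parametrized by $z+Y(z)$, $z\in\der K$, where $Y(z)=V(z)-U(z+Y(z))$. Thus $Y=0$ where $d_P\le2\varrho$, and $Y=V-U+O(\delta^2/r)$. Also $|Y|+r|\der_\tau Y|\le C\delta$, since $r\le2|e_j|$ on $e_j$. For $c_1$ small, this boundary therefore consists of the graphs of three functions $h_j$, vanishing where $d_P\le2\varrho$, with
\[
|h_j|+r|h_j'|\le C\delta,\qquad h_j=(V-U)\cdot n_j+O(\delta^2/r).
\]
By winding numbers, as above, $\hat\sigma^{\pm1}-\sigma^{\pm1}=\sum_j[\sigma^{\pm1}]_j\chi_j$ a.e. We apply Lemma \ref{strips} with $C\delta$ in place of $\delta$. Using \eqref{edge}, and the fact that $\chi_SA_1\nabla u\cdot\nabla u$ is negligible, we get
\[
G(\sigma')-G(\sigma)=\sum_j\int_{e_j}Q_j\,(V-U)\cdot n_j\,ds+\int_\om\sigma A_1\nabla u\cdot\nabla u+O(\delta^2I(\varrho)).
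\]
In each phase $A_1\nabla u\cdot\nabla u=\dive\big(|\nabla u|^2U-2(U\cdot\nabla u)\nabla u\big)$. Integrate over $\{d_P>s\}$. Since $E_i(s)=o(s)$, the terms on the small circles tend to zero along a sequence $s\to0$. By the transmission conditions we are left with
\[
\int_\om\sigma A_1\nabla u\cdot\nabla u=\sum_j\int_{e_j}Q_j\,U\cdot n_j\,ds,
\]
which completes the proof.\qed

\medskip
We turn to convex bodies, and use the notation of the end of Section \ref{s3}. Note that $\delta^{2\omega}\le C\ep(\delta)$. The first lemma shows that, for convex curves, uniform closeness forces the normals to be close in $L^2$.

\begin{lm}\label{normals}
Let $z_1,z_2:\TT\to\RR^2$ be continuous and run once counterclockwise, possibly with pauses, around two convex bodies. Let $n_i(\xi)$ be outer normals at $z_i(\xi)$ that turn monotonically. Then
\[
\int_\TT|n_1-n_2|^2\,|dz_1|\le8\pi\max|z_1-z_2| .
\]
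\end{lm}
\begin{proof}
We have $dz_i=\tau_i|dz_i|$, and $\tau_i$ has total variation at most $2\pi$. Integration by parts gives
\[
\frac12\int|\tau_1-\tau_2|^2(|dz_1|+|dz_2|)=\int(\tau_1-\tau_2)\cdot d(z_1-z_2)\le4\pi\max|z_1-z_2|.\qedhere
\]
\end{proof}

The modulus $\ep$ arises as follows. If $\nu(\TT)\le C$, $0\le\beta\le C$ and $\int\beta^2d\nu\le C\delta$, then
\begin{equation}\label{lor}
\delta\int_0^\infty\nu\{\beta>\lambda\}^{2\omega-1}d\lambda\le C\ep(\delta).
\end{equation}
Indeed, the range $\lambda<\sqrt\delta$ contributes at most $C\delta^{3/2}$. For $\sqrt\delta<\lambda<C$ and $\omega\ne3/4$ we use $\nu\{\beta>\lambda\}\le C\delta/\lambda^2$. If $\omega=3/4$, the integral over this range is at most $(\int\lambda\,\nu\{\beta>\lambda\}d\lambda)^{1/2}(\int_{\sqrt\delta}^Cd\lambda/\lambda)^{1/2}$.

Next we treat the addition of a layer whose thickness is comparable to $\delta$.

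\begin{lm}\label{outward}
Let $\tilde K$ be a convex body with $K_\delta\subset\tilde K\subset K_{5\delta}$, and define $h(\xi)\in[\delta,5\delta]$ by $X(\xi,h(\xi))\in\der\tilde K$. Then
\[
G(\tilde K)-G(K)=\int_{\der K}h\,Q\,ds+O(\ep(\delta)).
\]
\end{lm}
\begin{proof}
\emph{Step 1: the thickness.} Let $\tilde n(\xi)$ be an outer normal of $\tilde K$ at $X(\xi,h(\xi))$. Since $\tilde K\supset B(X(\xi,0),\delta)$, we have $h\,n\cdot\tilde n\ge\delta$, so $n\cdot\tilde n\ge1/5$. Along $\der\tilde K$, parametrized by arclength, $\tilde\tau=m\dot\xi\,\tau+\dot t\,n$ with $1\le m\le5$. Hence $\dot\xi\ge1/25$, and $h$ is Lipschitz with $|h'|\le25|n-\tilde n|$. Lemma \ref{normals}, with $z_1=X(\cdot,\delta)$, gives $\int h'^2d\xi\le C\delta$. The Hardy--Littlewood maximal function $\beta$ of the periodic function $h'$ therefore satisfies
\[
\beta\le C,\qquad\int_\TT\beta^2d\xi\le C\delta .
\]

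\emph{Step 2: its extension.} For $t\le5\delta$ let $\eta(\xi,t)=h(\xi)$. For $t>5\delta$ let $\eta(\xi,t)$ be the mean of $h$ over the interval of centre $\xi$ and radius $t-5\delta$, multiplied by a cutoff in $t$ that is $1$ for $t\le d_0/4$ and $0$ for $t\ge d_0/2$. Then $0\le\eta\le5\delta$ and
\[
|\der_\xi\eta|+|\der_t\eta|\le C\min\{\beta,\delta/t\}+C\delta .
\]
We have $|\nabla\eta|^2dx=(m|\der_t\eta|^2+m^{-1}|\der_\xi\eta|^2)\,d\xi\,dt$, and $1\le m\le1+t\kappa$ for $t\ge\delta$. Using \eqref{regest} and $\int\kappa\,d\xi=2\pi$, then \eqref{tr2} on the level sets of $\beta$, and finally Fubini's theorem and \eqref{lor}, we obtain
\begin{align*}
\int_{\om\setminus K_\delta}|\nabla\eta|^2|W|^2&\le C\delta^{2\omega}+C\int_\delta^{d_0/2}\!\!\int_\TT\min\{\beta,\delta/t\}^2|W|^2\,d\xi\,dt\\
&\le C\delta^{2\omega}+C\int_0^\infty\!\!\int_0^{\delta/t}\lambda\,|\{\beta>\lambda\}|^{2\omega-1}d\lambda\,dt\le C\ep(\delta).
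\end{align*}
For $t<\delta$, the integral over $K_\delta\setminus K_t$ is at most
\[
C\int_\TT h'^2d\xi\int_t^\delta\frac\delta s\,s^{2\omega-2}ds\le C\delta^2t^{2\omega-2}.
\]
Together with \eqref{regest}, this gives
\begin{equation}\label{eta}
\int_{\om\setminus K_t}\big(|\nabla\eta|^2|W|^2+\eta^2|\nabla W|^2\big)\le C\big(\ep(\delta)+\delta^2t^{2\omega-2}\big),\qquad0<t\le5\delta .
\end{equation}

\emph{Step 3: reduction to the layer.} Let $\zeta=\min\{d_K,\eta\}$ outside $K$ and $\zeta=0$ in $K$. Then $\zeta=d_K$ in $\tilde K$ and $\zeta=\eta$ elsewhere. By \eqref{regest}, $\int_{K_{5\delta}\setminus K}d_K^2|\nabla W|^2\le C\delta^{2\omega}$. Hence $\cE\le C\ep(\delta)$ in Lemma \ref{layer}. For $t<\delta$, Stokes' theorem gives
\[
\Big|\int_{\om\setminus K_t}\nabla(\zeta^2b)\wedge\nabla a\Big|\le t^2\int_{\der K_t}|W||\nabla W|\,ds .
\]
The right side tends to zero along a sequence $t\to0$, because $d_K|W||\nabla W|$ is integrable near $K$. Therefore, with $S=\tilde K\setminus K$,
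\[
2\int_Sd_K\,b\,\der_\tau a=-\int_{\om\setminus K}\zeta^2\nabla b\wedge\nabla a-2\int_{\om\setminus\tilde K}\zeta b\,\nabla\zeta\wedge\nabla a=O(\cE).
\]
By Lemma \ref{layer}, $G(\tilde K)-G(K)=\int_SQ+O(\ep(\delta))$.

\emph{Step 4: reduction to the boundary.} For $0<t_0<\delta$,
\begin{equation}\label{taylor}
\int_{S\setminus K_{t_0}}Q=\int_\TT(h-t_0)(mQ)(\xi,t_0)\,d\xi+\int_{t_0}^{5\delta}\!\!\int_\TT(h-t)_+\der_t(mQ)\,d\xi\,dt .
\end{equation}
As $t_0\to0$, the first term on the right tends to $\int_{\der K}hQ\,ds$. This follows from \eqref{tr1} and from $t_0\int\kappa|W(\xi,t_0)|^2d\xi\le Ct_0^{2\omega-1}$.

The field $\nabla u$ is free of curl and divergence outside $K$, so $\der_t(mb)=\der_\xi a$ and $\der_t(ma)=-\der_\xi b$. Thus
\[
\der_t(mQ)=2(k-1)\big(b\,\der_\xi a-k^{-1}a\,\der_\xi b\big)-\kappa Q .
\]
The term $\kappa Q$ contributes at most $C\delta\int_0^{5\delta}t^{2\omega-2}dt\le C\delta^{2\omega}$ to \eqref{taylor}. Moreover, by Stokes' theorem, \eqref{eta} and \eqref{regest},
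\begin{align*}
\Big|\int_\TT(h-t)_+b\,\der_\xi a\,d\xi\Big|&=\Big|\int_{\om\setminus K_t}\nabla\big((\eta-t)_+b\big)\wedge\nabla a\Big|\\
&\le C\big(\ep(\delta)^{1/2}+\delta t^{\omega-1}\big)t^{\omega-1}.
\end{align*}
The same holds with $a$ and $b$ exchanged. The integral of this bound over $0<t<5\delta$ is $O(\ep(\delta)^{1/2}\delta^\omega+\delta^{2\omega})=O(\ep(\delta))$, which proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{main}(c)}
We compare both $K$ and $K'$ with a larger body. Their Hausdorff distance is at most $\delta$. So, for $s\in\{2\delta,4\delta\}$, the parallel body $\tilde K=(K')_s$ satisfies $K_\delta\subset\tilde K\subset K_{5\delta}$. Consider the points
\[
x=X(\xi,0)\in\der K,\qquad x'=x+V(x)\in\der K',\qquad\tilde x=x+hn\in\der\tilde K,
\]
with outer normals $n$, $n'$, $\tilde n$. The support function of $\tilde K$ is that of $K'$ plus $s$. Hence
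\[
(\tilde x-x')\cdot n'\le s\le(\tilde x-x')\cdot\tilde n.
\]
Since $|\tilde x-x'|\le6\delta$ and $(\tilde x-x')\cdot n=h-V\cdot n$, we get
\[
|h-V\cdot n-s|\le6\delta\beta,\qquad\mbox{where }\beta=|n-n'|+|n-\tilde n| .
\]
By Lemma \ref{normals}, $\int_{\der K}\beta^2\le C\delta$. Then \eqref{tr2} with $t=0$ and \eqref{lor} give $\delta\int_{\der K}\beta|Q|\le C\ep(\delta)$. Let $Q'$ be the analogue of $Q$ for $K'$. Lemma \ref{outward}, applied to $K$ and to $K'$, yields
\begin{align*}
G(\tilde K)-G(K)&=\int_{\der K}Q\,V\cdot n+s\int_{\der K}Q+O(\ep(\delta)),\\
G(\tilde K)-G(K')&=s\int_{\der K'}Q'+O(\ep(\delta)).
\end{align*}
Subtracting,
\[
\langle\cR f,f\rangle=s\Big(\int_{\der K}Q-\int_{\der K'}Q'\Big)+O(\ep(\delta)).
\]
Twice this relation for $s=2\delta$, minus the one for $s=4\delta$, gives $\langle\cR f,f\rangle=O(\ep(\delta))$.\qed

\section{Optimality of the estimates}\label{s5}
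In this section constants may depend on $\om$, and we assume that $B(0,2R)\subset\om_{d_0}$. In each example $f$ is fixed and $K(t)$ is a family of polygons whose vertices are affine functions of one or two parameters $t$. If $\sum c_i=0$ and $\sum c_it^i=0$, then any linear term cancels, and
\begin{equation}\label{comb}
\Big|\sum_ic_iG(K(t^i))\Big|\le\|f\|^2\sum_i|c_i|\,\|\cR_i\|,
\end{equation}
where $\cR_i$ is the remainder for the movement from $K(t^0)$ to $K(t^i)$. So it suffices to bound such combinations from below. Our polygons degenerate when a parameter vanishes. This is harmless: by the continuity of $G$, we can add the same arbitrarily small positive number to all the parameters. A constant factor in the size of the movement is absorbed by rescaling $\delta$.

We use the standard inequalities (see \cite{KSS})
\[
\int_\om\frac\sigma{\sigma'}(\sigma'-\sigma)|\nabla u|^2\le G(\sigma')-G(\sigma)\le\int_\om(\sigma'-\sigma)|\nabla u|^2 .
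\]
They imply that, if one of $K,K'$ contains the other and $u$ is the solution for $K$, then
\begin{equation}\label{mono}
|G(K')-G(K)|\ge c\int_{K\triangle K'}|\nabla u|^2 .
\end{equation}

\subsection*{Proof of Theorem \ref{sharp}(a)}
Let $K(t)$ have vertices $(0,0)$, $(R,0)$, $(0,t)$. Let $f=x_2$, $e=(0,1)$ and $\mu=1-1/k$. Writing $e=\sigma^{-1}e+\mu\chi_{K(t)}e$ and expanding $\int\sigma|e+\nabla\psi|^2$, we find
\[
G(K(t))=|\om|+\mu|K(t)|+J(t),\qquad J(t)=\min_{\psi\in H^1_0(\om)}\int_\om\sigma|\nabla\psi+\mu\chi_{K(t)}e|^2 .
\]
On each circle $|x|=s$ with $2t<s<R/2$, the circulation of $\nabla\psi+\mu\chi_{K(t)}e$ has modulus at least $|\mu|t/2$. By the Cauchy--Schwarz inequality, $J(t)\ge ct^2\log(1/t)$ for small $t$.

On the other hand, let $\varphi$ be a cutoff equal to $1$ on $B(0,R)$ and supported in $B(0,2R)$. The function
\[
\psi=-\mu\,\varphi\,\min\big\{(x_2)_+,\,t(1-x_1/R)_+\big\}\,\frac{(x_1)_+}{t+|x|}
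\]
satisfies $|\nabla\psi+\mu\chi_{K(t)}e|\le Ct/(t+|x|)$, so $J(t)\le Ct^2\log(1/t)$. For a large fixed $M$ and all small $\delta$ we conclude that
\[
G(K(\delta))-MG(K(\delta/M))+(M-1)G(K(0))=J(\delta)-MJ(\delta/M)\ge c\delta^2\log(1/\delta),
\]
and \eqref{comb} applies.\qed

\subsection*{Proof of Theorem \ref{sharp}(b) and (d)}
For (b), let $K_0\subset B(0,R)$ be a triangle with angle $\theta_*$ at the origin. Let $K(t_1,t_2)$ be obtained by cutting off, at this vertex, the triangle whose sides along $\der K_0$ have lengths $t_1$ and $t_2$. For (d), let $K(t_1,t_2)$ be the heptagon with vertices
\[
(0,0),\ (R,0),\ (0,R),\ (0,t_2),\ (-t_1,0),\ (-R,0),\ (0,-R),
\]
and let $K_0=K(0,0)$, which is a pair of triangles touching at the origin.

In both cases $K(t_1,t_2)=K_0$ up to a null set when $t_1t_2=0$. The mixed second difference of $G$ over $\{0,\delta\}^2$ is therefore $G(K(\delta,\delta))-G(K_0)$. By \eqref{mono}, its modulus is at least $c\int_{\delta\Delta}|\nabla u|^2$, where $\Delta$ is a fixed triangle with a vertex at $0$ and $u$ is the solution for $K_0$.

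In a small disc $B$ centred at $0$, the conductivity $\sigma=\sigma_{K_0}$ depends only on the angle. Its first exponent is $\gamma=1-\vartheta$ in (b), by Lemma \ref{arc}, and $\gamma=1-2\vartheta$ in (d), by the equality case of \eqref{PS}. Let $y(\theta)$ be a corresponding eigenfunction. We claim that $\int_{\der B}\sigma yu\ne0$ for some $f$.

Let $z\in H^1_0(\om)$ solve $\int\sigma\nabla z\cdot\nabla\psi=\int_{\der B}\sigma y\psi$ for all $\psi\in H^1_0(\om)$. If the claim were false, this identity would hold for all $\psi\in H^1(\om)$. Then $z$, extended by zero, would be a solution in $\RR^2\setminus\overline B$. By analyticity in each phase and uniqueness for the Cauchy problem across the sides, $z=0$ outside $B$. It would then vanish in $B$ too, being a solution there with zero trace. This contradicts $y\not\equiv0$.

For such an $f$, separation of variables gives $u=u(0)+|x|^\gamma y_1(\theta)+u_2$ with $y_1\not\equiv0$ an eigenfunction and $\int_{B(0,s)}|\nabla u_2|^2=o(s^{2\gamma})$. Hence $\int_{\delta\Delta}|\nabla u|^2\ge c\delta^{2\gamma}$ for small $\delta$, as required.\qed

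\subsection*{Proof of Theorem \ref{sharp}(c)}
Let $f$ be the trace of the function $u_0$ that equals $x_1$ in $B(0,R)$ and $\frac12\big(k+1-(k-1)R^2/|x|^2\big)x_1$ outside. This is the solution for the inclusion $B(0,R)$, and $|\nabla u_0|\ge\min\{1,k\}$.

Inscribe in this disc a regular polygon with $M=\lfloor\sqrt{R/\delta}\rfloor$ sides, of length $l\ge4R/M$. On each side erect outwards an isosceles trapezoid of height $q\in[0,\delta]$ whose top has length $2p$, with $p\in[l/8,l/4]$. Call the resulting polygon $K(p,q)$. The base angles are at most $4\delta/l\le1/M$, so $K(p,q)$ is convex.

Fix $p=l/8$. Since $K(\cdot,0)$ is constant, the mixed second difference of $G$ over $\{p,p+\delta\}\times\{0,\delta\}$ equals $G(K')-G(K)$, where $K=K(p,\delta)$ and $K'=K(p+\delta,\delta)\supset K$. The set $K'\setminus K$ consists of $2M$ triangles of area $\delta^2/2$. The longest side of each is a side of $K$, of length comparable to $l$. Each triangle contains a rectangle standing on this side, with half its base and half its height. Thus $K'\setminus K$ contains the set
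\[
\{x+tn(x):x\in\Sigma,\ 0<t<c\delta^{3/2}\}
\]
for some $\Sigma\subset\der K$ of length at least $c$.

As $\delta\to0$, the solution $u$ for $K$ tends to $u_0$ in $C^1_{loc}(\om\setminus\overline{B(0,R)})$. For a fixed small $t'$ and all sufficiently small $\delta$, estimate \eqref{tr1} gives
\[
\|\nabla u(x+tn)\|_{L^2(\Sigma)}\ge\tfrac12\min\{1,k\}\,|\Sigma|^{1/2}-C(t')^{\omega-1/2}\ge c,\qquad0<t<t' .
\]
By \eqref{mono}, $|G(K')-G(K)|\ge c\delta^{3/2}$, and \eqref{comb} concludes the proof.\qed

\section{An application to an optimization problem}\label{s6}
Let $\cN$ and $\cN'$ be the Neumann to Dirichlet maps of $\sigma$ and $\sigma'$, acting between the spaces of data with mean zero. Given a current $f\in H^{-1/2}(\der\om)$ and a measurement $u_{meas}\in L^2(\der\om)$, both with mean zero, consider as in \cite{BFV} the functional
\[
\mathcal J(\sigma)=\frac12\int_{\der\om}(\cN f-u_{meas})^2 .
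\]

\begin{prop}
In any of the cases of Theorem \ref{main}, let $\ep_*(\delta)$ be the bound given there for $\|\cR\|$. Then
\begin{gather*}
\|\cN'-\cN+\cN\cL\cN\|\le C\ep_*(\delta),\\
\big|\mathcal J(\sigma')-\mathcal J(\sigma)+\langle\cL\,\cN f,\,\cN(\cN f-u_{meas})\rangle\big|\le C\ep_*(\delta),
\end{gather*}
where $C$ now depends also on $\om$ and on the norms of $f$ and $u_{meas}$.
\end{prop}
\begin{proof}
The operator $T=\Lambda_{\sigma'}-\Lambda_\sigma=\cL+\cR$ has norm $O(\delta)$, and $\cN,\cN'$ are uniformly bounded. The first estimate follows from $\cN'-\cN=-\cN T\cN+\cN T\cN'T\cN$. The second follows from the first by expanding the square.
\end{proof}

The sign of the linear term is the one given in \cite{H}, where the sign in \cite{BFV} is corrected. If this term predicts a decrease of $\mathcal J$ by at least $\lambda\delta$, then the movement decreases $\mathcal J$ by at least $\lambda\delta/2$ as soon as $C\ep_*(\delta)\le\lambda\delta/2$. Within each class, this restriction on the step does not worsen as the current shape degenerates.

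\begin{thebibliography}{99}
\bibitem{ABFV} A. Aspri, E. Beretta, E. Francini, S. Vessella, \emph{Lipschitz stable determination of polyhedral conductivity inclusions from local boundary measurements}, arXiv:2202.12130.
\bibitem{BFI} H. Bellout, A. Friedman, V. Isakov, \emph{Stability for an inverse problem in potential theory}, Trans. Amer. Math. Soc. 332 (1992), 271--296.
\bibitem{BF} E. Beretta, E. Francini, \emph{Global Lipschitz stability estimates for polygonal conductivity inclusions from boundary measurements}, arXiv:1901.01152.
\bibitem{BFV} E. Beretta, E. Francini, S. Vessella, \emph{Differentiability of the Dirichlet to Neumann map under movements of polygonal inclusions with an application to shape optimization}, SIAM J. Math. Anal. 49 (2017), 756--776; arXiv:1606.08129.
\bibitem{BFV2} E. Beretta, E. Francini, S. Vessella, \emph{A transmission problem on a polygonal partition: regularity and shape differentiability}, arXiv:1801.09396.
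\bibitem{BFVo} E. Beretta, E. Francini, M. S. Vogelius, \emph{Asymptotic formulas for steady state voltage potentials in the presence of thin inhomogeneities. A rigorous error analysis}, J. Math. Pures Appl. 82 (2003), 1277--1301.
\bibitem{BMPS} E. Beretta, S. Micheletti, S. Perotto, M. Santacesaria, \emph{Reconstruction of a piecewise constant conductivity on a polygonal partition via shape optimization in EIT}, J. Comput. Phys. 353 (2018), 264--280.
\bibitem{D} T. Dai, \emph{Lipschitz stability in the simultaneous determination of polygonal inclusions and constant conductivities}, arXiv:2604.27278.
\bibitem{EFV} L. Escauriaza, E. B. Fabes, G. Verchota, \emph{On a regularity theorem for weak solutions to transmission problems with internal Lipschitz boundaries}, Proc. Amer. Math. Soc. 115 (1992), 1069--1076.
\bibitem{G} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, 1985.
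\bibitem{H} M. Hanke, \emph{On the shape derivative of polygonal inclusions in the conductivity problem}, ESAIM Control Optim. Calc. Var. 31 (2025), article 67; arXiv:2402.02793.
\bibitem{KSS} H. Kang, J. K. Seo, D. Sheen, \emph{The inverse conductivity problem with one measurement: stability and estimation of size}, SIAM J. Math. Anal. 28 (1997), 1389--1405.
\bibitem{KT} V. Kozlov, J. Thim, \emph{Hadamard asymptotics for eigenvalues of the Dirichlet Laplacian}, arXiv:1809.08580.
\bibitem{La} A. Laurain, \emph{Distributed and boundary expressions of first and second order shape derivatives in nonsmooth domains}, J. Math. Pures Appl. 134 (2020), 328--368.
\bibitem{LV} Y. Y. Li, M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.
\bibitem{PS} L. C. Piccinini, S. Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa (3) 26 (1972), 391--402.
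\bibitem{PrS} W. Prager, J. L. Synge, \emph{Approximations in elasticity based on the concept of function space}, Quart. Appl. Math. 5 (1947), 241--269.
\end{thebibliography}

\end{document}
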